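\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\cT{{\mathcal T}}
\newcommand\bm{{\mathbf m}}
\newcommand\bn{{\mathbf n}}
\newcommand\one{{\mathbf 1}}
\newcommand\vt{\vartheta}
\newcommand\ct{\operatorname{ct}}
\newcommand\dist{\operatorname{dist}}
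\newcommand\wt{\widetilde}

\title{Toeplitz Quantization and Convergent Expansions:\\ Real Bounded Symmetric Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engli\v s and Upmeier expanded the star restriction of a real bounded symmetric domain into an asymptotic series with implicitly defined coefficients. We give an expansion in closed form, with ordinary multivariate Pochhammer symbols, and prove that it converges to the star restriction of a holomorphic function whenever that restriction exists. This holds for every irreducible domain and every admissible value of the deformation parameter. Conversely, convergence of the series in $L^q$ implies that the star restriction exists.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 32M15; 33C52; 43A85; 47B35; 53D55

\section{Introduction}

On a Hermitian symmetric domain, the product of two Toeplitz operators is described, for large values of the weight parameter $\nu$, by an asymptotic series of invariant bidifferential operators. Engli\v s and Upmeier \cite{EU,EU2} introduced an analogue for a real bounded symmetric domain $B_\R=G_\R/K_\R$ with complexification $B_\C$. It is called the \emph{star restriction} $\rho_\nu$, and it takes functions on $B_\C$ to functions on $B_\R$. The main result of \cite{EU}, Theorem~3.1 there, is an asymptotic expansion
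\begin{equation}\label{asym}
 \rho_\nu H\sim\sum_\bm\frac{\rho^\bm H}{[\nu]_\bm},\qquad H\in\cO(B_\C),\quad \nu\to\infty,
\end{equation}
over partitions $\bm$, in which the $\rho^\bm$ are invariant differential operators independent of $\nu$. The individual terms depend on the choice of a retraction $B_\C\to B_\R$, and the constants $[\nu]_\bm$ are defined by a stationary phase expansion. Already for an interval they are values of two-variable hypergeometric functions, and the authors mention an explicit treatment of the domains of rank one as a hope.

Two questions arise. Is there an expansion \eqref{asym} in closed form? And can $\sim$ be replaced by $=$ for a fixed $\nu$? The unit disc shows what to expect. On its Bergman space ($\nu=2$), the product $T_zT_{\bar z}$ is the Toeplitz operator with symbol $1+\log|z|^2$, see \cite{Ah}. The corresponding series turns out to be
\[
 |z|^2-\sum_{m\ge1}\frac{(1-|z|^2)^{m+1}}{m+1}.
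\]
It diverges at the origin, but it converges to the symbol in $L^1_{\rm loc}$.

We answer both questions for all irreducible real bounded symmetric domains. Let $r$ be the rank of $B_\R$ and put $\epsilon=\operatorname{rank}(B_\C)/r\in\{1,2\}$. We take for $\rho^\bm$ the invariant operator whose eigenvalue is a normalized Okounkov interpolation polynomial (Definition~\ref{def}), and we take the Pochhammer symbol $[\nu]_\bm=(\epsilon\nu/2)_\bm$. Then \eqref{asym} holds for every $H$ (Proposition~\ref{pasym}). Our main result, Theorem~\ref{main}, states that
\begin{equation}\label{exact}
 \rho_\nu H=\sum_{k=0}^\infty\ \sum_{|\bm|=k}\frac{\rho^\bm H}{(\epsilon\nu/2)_\bm}
\end{equation}
in $L^1_{\rm loc}$ \emph{whenever the left-hand side exists}. No smoothness is required of $\rho_\nu H$, and no growth condition beyond the convergence of the integral that defines its quantization. The parameter $\nu$ runs through the whole range in which the Berezin transform of $B_\R$ is defined. Moreover, for $1\le q<\infty$ the series converges in $L^q$ if and only if $\rho_\nu H$ exists in $L^q$, and its partial sums are uniformly bounded if and only if $\rho_\nu H$ exists in $L^\infty$.

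The closest earlier results are the following. Arazy and \O rsted \cite{AO} expanded the Berezin transform of a Hermitian domain asymptotically in reciprocal Pochhammer symbols, and Engli\v s \cite{E} did the same for the Toeplitz star product. Peter--Weyl forms of the real expansion were pursued in \cite{EU3,EU4}. To our knowledge all these expansions are asymptotic. We claim no priority for formal expansions of this kind; our main point is the equality \eqref{exact}. Convergence is known for the Wick star product on the disc, for functions holomorphic on a larger complexification \cite{KRSW,HMRS}. For Hermitian domains, Dawson, Dewage and \'Olafsson \cite{DDO} recently characterized Toeplitz operators with $L^q$ symbols by means of higher Berezin transforms, following Su\'arez. Their approximating sequence is not the star product series.

\section{Preliminaries}\label{sprel}

Let $B_\R$ be an irreducible real bounded symmetric domain of rank $r$ and dimension $d$, as in \cite[Section~2]{EU} and \cite{Loos}. This includes the \emph{complex case}, where $B_\R$ is a Hermitian domain $B$ and $B_\C=B\times\overline B$. Write $h_\C$ for the Jordan triple determinant of $B_\C$, $p$ for its genus, $z^\#$ for the involution fixing $B_\R$, and $\gamma_x$ for the transvection taking $0$ to $x\in B_\R$. Let $\mu_0$ be the invariant measure on $B_\R$, to which all $L^q$ spaces refer, and let $G,K$ be the identity components of $G_\R,K_\R$.

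Fix a frame $e_1,\dots,e_r$. Every $x\in B_\R$ is $K$-conjugate to a point $\sum_j\tanh(t_j)e_j$, and we normalize the metric by $\dist(0,x)=|t|$. The positive restricted roots are $t_i-t_j$, $t_i+t_j$ $(i<j)$, $t_j$ and $2t_j$, with multiplicities $a,a',b,c$. By the classification (see the table in \cite{EU}) there are three possibilities:
\begin{itemize}
\item type $BC$: $a'=a$. This covers the root systems $B,C,D$ with $a'=a$, the complex case, and rank one, where we put $a=a'=2$;
\item type $A$: $r\ge2$ and $a'=b=c=0$;
\item type $D_2$: $r=2$, $b=c=0$ and, after a choice of the sign of $e_2$, $0<a'<a$.
\end{itemize}
Put
\[
 \tau=\frac a2,\qquad \alpha=\frac{b+2c+(r-1)(a'-a)}4,\qquad \vt^\theta_j=\theta+\tau(r-j)\quad(\theta\in\R),\qquad \vt=\vt^\alpha .
\]
The half-sum of the positive roots is $2\sum_j\vt_jt_j$, and $\vt_1\ge|\vt_j|$ for all $j$. Further let
\[
 Y_j=\cosh^{-2}t_j,\qquad h(x)=\prod_jY_j,\qquad \kappa=\frac{\epsilon\nu}2,\qquad \sigma=\kappa-\vt_1,
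\]
so that $h_\C(x,x)^{\nu/2}=h(x)^\kappa$. This function is integrable precisely when
\begin{equation}\label{range}
 \sigma>\vt_1,\qquad\text{that is,}\qquad \nu>p-2/\epsilon .
\end{equation}
This range contains the Bergman range $\nu>p-1$.

Assume \eqref{range}, and put $L^1_\nu=L^1(h^\kappa d\mu_0)$ and $I_\nu(z)=h_\C(z,z^\#)^{-\nu/2}$. The real Toeplitz calculus is
\[
 \cT_\R u(z)=c_\nu\int_{B_\R}u(y)\,h(y)^\kappa\,h_\C(z,y)^{-\nu}\,d\mu_0(y),\qquad c_\nu^{-1}=\int_{B_\R}h^\kappa d\mu_0 .
\]
The integral converges absolutely exactly for $u\in L^1_\nu$. The star restriction is defined in \cite{EU} by $\cT_\R(\rho_\nu F)=\cT_\C(F)I_\nu$, where $\cT_\C(F)$ is the Toeplitz operator on $B_\C$. For holomorphic $F$ this operator is a multiplication. Accordingly, for $H\in\cO(B_\C)$ we say that $\rho_\nu H$ \emph{exists} and equals $u$ if $u\in L^1_\nu$ and $\cT_\R u=HI_\nu$. The uniqueness of $u$ will follow from Theorem~\ref{main}.

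For $K$-invariant $k$ write $(u*k)(x)=\int u(y)k(\gamma_y^{-1}x)\,d\mu_0(y)$. The transformation rule for $h_\C$ gives
\begin{equation}\label{rule}
 h(\gamma_y^{-1}x)^\kappa=h(x)^\kappa h(y)^\kappa h_\C(x,y)^{-\nu}.
\end{equation}
Since $B_\R$ is a set of uniqueness for $\cO(B_\C)$, it follows that
\begin{equation}\label{inv}
 \rho_\nu H=u\quad\Longleftrightarrow\quad \cB_\nu u=H|_{B_\R},\qquad\text{where}\quad \cB_\nu u=c_\nu\,u*h^\kappa
\end{equation}
is the Berezin transform.

We use standard spherical analysis \cite{H1,H2}. Let $\phi_\lambda$, $\lambda\in\C^r$, be the spherical function with parameter $2\sum\lambda_jt_j$. Thus $\phi_{\pm\vt}=1$, and the tempered spectrum is $i\R^r$. The $K$-invariant functions $k$ with $\int|k|\phi_0\,d\mu_0<\infty$ form a commutative convolution algebra $\cL$. On it, the transform $\widehat k(\lambda)=\int k\phi_{-\lambda}\,d\mu_0$, $\lambda\in i\R^r$, is an injective homomorphism. For $f\in C_c^\infty(B_\R)$ and integrable $k$, the inversion formula gives
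\begin{equation}\label{four}
 f*k-f=\int_{i\R^r}\big(\widehat k(\lambda)-1\big)\,f*\phi_\lambda\;dm(\lambda).
\end{equation}
Here the Plancherel measure $m$ has polynomial growth, and $\|f*\phi_\lambda\|_\infty$ decreases rapidly.

For $\sigma>0$ we have $h^\kappa\in\cL$, and
\begin{equation}\label{gamma}
 \widehat{h^\kappa}(\lambda)=C(\kappa)\prod_{j=1}^r\Gamma(\sigma+\lambda_j)\Gamma(\sigma-\lambda_j),\qquad C(\kappa)>0 .
\end{equation}
This is the eigenvalue formula for the Berezin transform \cite{UU,vDP,N,Z1}, continued analytically from large $\sigma$. Under \eqref{range}, the eigenvalue of $\cB_\nu$ is therefore
\begin{equation}\label{beta}
 \beta_\nu(\lambda)=\prod_{j=1}^r\frac{\Gamma(\sigma+\lambda_j)\Gamma(\sigma-\lambda_j)}{\Gamma(\sigma+\vt_j)\Gamma(\sigma-\vt_j)} .
\end{equation}

Let $\cR$ be the algebra of symmetric polynomials in $\lambda_1^2,\dots,\lambda_r^2$, with degree counted in the squares. For $S\in\cR$ let $D_S$ be the invariant differential operator with $D_S\phi_\lambda=S(\lambda)\phi_\lambda$. It has order $2\deg S$. It commutes with all of $G_\R$, because the elements of $K_\R$ that preserve $\sum\R e_j$ act there by signed permutations. We have $(D_Sh^\kappa)(x)=D_S(h^\kappa\circ\gamma_x)(0)$, and the Taylor coefficients of order $l$ of $y\mapsto h_\C(y,-x)^{-\nu}$ are homogeneous of degree $l$ in $x$. Hence, by \eqref{rule},
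\begin{equation}\label{poly}
 h^{-\kappa}D_Sh^\kappa\ \text{ is a polynomial in $x$ and $\kappa$, of degree at most $2\deg S$ in $x$.}
\end{equation}
In particular $D_Sh^\kappa=O(h^\kappa)$, and its transform is $S\,\widehat{h^\kappa}$.

Partitions have at most $r$ parts unless stated otherwise. The box $\square=(i,j)$ has content $\ct(\square)=j-1-\tau(i-1)$. Put
\[
 (A)_\bm=\prod_{\square\in\bm}\big(A+\ct(\square)\big),\qquad
 w_\bm=\prod_{\square\in\bm}\big(1+\operatorname{arm}(\square)+\tau\operatorname{leg}(\square)\big)^{-1}.
\]
Let $P_\bm$ and $P_{\bm/\bn}$ be the monic and the skew Jack polynomials with parameter $1/\tau$. Write $\one=(1^r)$ and $v_\bm=(r\tau)_\bm w_\bm/P_\bm(\one)$. For $X=(X_1,\dots,X_r)$ we have \cite[Section~VI.10]{M}
\begin{gather}
 \sum_\bm(A)_\bm w_\bm P_\bm(X)=\prod_j(1-X_j)^{-A},\label{binom}\\
 \sum_\bm P_{\bm/\bn}(1^l)\,v_\bm P_\bm(X)=\prod_j(1-X_j)^{-l\tau}\,v_\bn P_\bn(X).\label{skew}
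\end{gather}
Kadell's integral \cite{Ka} states that for $A,B>\tau(r-1)$ the mean of $P_\bn$ over $[0,1]^r$ with density proportional to
\begin{equation}\label{kadell}
 \prod_jX_j^{A-\tau(r-1)-1}(1-X_j)^{B-\tau(r-1)-1}\prod_{i<j}|X_i-X_j|^{2\tau}
\end{equation}
equals $P_\bn(\one)(A)_\bn/(A+B)_\bn$.

Okounkov's interpolation polynomials \cite{O}, in the Jack limit \cite[Section~7]{Ko} and multiplied by $(-1)^{|\bm|}$, are
\begin{equation}\label{tab}
 Q_\bm(\lambda;\theta)=\sum_T\psi_T\prod_{\square\in\bm}\Big[\big(\ct(\square)+\vt^\theta_{T(\square)}\big)^2-\lambda_{T(\square)}^2\Big].
\end{equation}
Here $T$ runs over the tableaux of shape $\bm$ with entries in $\{1,\dots,r\}$ that decrease weakly along rows and strictly down columns. The weight $\psi_T>0$ is the one in $P_\bm(X)=\sum_T\psi_T\prod X_{T(\square)}$. It is a product over the horizontal strips of $T$, and the same rule gives $P_{\bm/\bn}$. For each $\theta$, the $Q_\bm(\cdot\,;\theta)$ form a basis of $\cR$. For $\theta>0$, the polynomial $Q_\bm(\cdot\,;\theta)$ is, up to a constant, the only element of degree at most $|\bm|$ that vanishes at all points $\bn+\vt^\theta$ with $|\bn|\le|\bm|$, $\bn\ne\bm$.

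In Section~\ref{sint} we expand $1/\beta_\nu$ in these polynomials and obtain the asymptotic expansion. Section~\ref{sker} estimates the kernels of the partial sums and proves the main theorem. Section~\ref{scx} specializes it to the complex case, and Section~\ref{sex} gives examples. The letter $C$ denotes positive constants that may change from line to line.

\section{Interpolation polynomials and Moyal components}\label{sint}

Until Definition~\ref{def}, $\alpha$ and $\sigma$ are free parameters, $\vt=\vt^\alpha$, and $\kappa=\sigma+\vt_1=\alpha+\sigma+\tau(r-1)$. Consider the formal power series in $X$
\[
 \Phi_\theta(\lambda,X)=\sum_\bm\frac{w_\bm Q_\bm(\lambda;\theta)}{(\kappa)_\bm}\,\frac{P_\bm(X)}{P_\bm(\one)} .
\]
The following Euler transformation is a limiting form of the connection formula of Rains \cite{R}. Like him, we derive it from the branching rule.

\begin{lemma}\label{euler}
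We have
\begin{gather}
 \Phi_\alpha(\lambda,X)=\prod_j(1-X_j)^{\sigma-\alpha}\;\Phi_\sigma(\lambda,X),\label{eul}\\
 Q_\bn(\vt^\alpha;\sigma)=(\sigma-\alpha)_\bn\,(\kappa)_\bn\,P_\bn(\one).\label{eval}
\end{gather}
\end{lemma}

\begin{proof}
The coefficients in \eqref{eul} are rational in $(\alpha,\sigma)$, so we may assume $\alpha=\sigma+l\tau$ with $l$ a positive integer.

Consider \eqref{tab} in $r+1$ variables, with $\lambda_{r+1}=\theta$. A tableau containing $r+1$ has this entry in the box $(1,1)$, whose factor then vanishes. The remaining tableaux give the polynomial in $r$ variables with parameter $\theta+\tau$. By iteration and symmetry, $Q_\bm(\lambda;\alpha)$ is the value of the polynomial in $l+r$ variables with parameter $\sigma$ at $(\xi_1,\dots,\xi_l,\lambda)$, where $\xi$ is any ordering of $\sigma,\sigma+\tau,\dots,\sigma+(l-1)\tau$.

Splitting off the entries $1,\dots,l$ of the tableaux gives $Q_\bm(\lambda;\alpha)=\sum_\bn C_{\bm/\bn}Q_\bn(\lambda;\sigma)$, with
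\[
 C_{\bm/\bn}=\sum_T\psi_T\prod_{\square\in\bm/\bn}\Big[\big(\ct(\square)+\sigma+\tau(r+l-T(\square))\big)^2-\xi_{T(\square)}^2\Big].
\]
These coefficients do not depend on the ordering of $\xi$, since the $Q_\bn$ are linearly independent. Factor each difference of squares in two ways.

For $\xi_k=\sigma+\tau(k-1)$, one factor is $\kappa+\ct(\square)$ and the other does not involve $\sigma$. So $C_{\bm/\bn}$ equals $(\kappa)_\bm/(\kappa)_\bn$ times a number independent of $\sigma$. For $\xi_k=\sigma+\tau(l-k)$, one factor is $r\tau+\ct(\square)$ and the other is $2\sigma+O(1)$. Letting $\sigma\to\infty$ shows that the number is $P_{\bm/\bn}(1^l)(r\tau)_\bm/(r\tau)_\bn$. Thus
\[
 \frac{Q_\bm(\lambda;\alpha)}{(\kappa)_\bm(r\tau)_\bm}=\sum_\bn P_{\bm/\bn}(1^l)\frac{Q_\bn(\lambda;\sigma)}{(\kappa)_\bn(r\tau)_\bn}.
\]
Multiplying by $v_\bm P_\bm(X)$, summing, and using \eqref{skew}, we get \eqref{eul}.

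At $\lambda=\vt^\alpha$ the factor of the box $(1,1)$ in $Q_\bm(\lambda;\alpha)$ vanishes, so $\Phi_\alpha(\vt^\alpha,X)=1$. Now \eqref{eval} follows from \eqref{eul} and \eqref{binom}.
\end{proof}

For $r=1$ the next result is Gauss's evaluation of ${}_2F_1(\alpha+\lambda,\alpha-\lambda;\kappa;1)$. For terminating sums of this kind see \cite{R}.

\begin{proposition}\label{gauss}
Let $\alpha,\sigma$ be real, with $\sigma>\max_j|\vt_j|$. Then for all $\lambda\in\C^r$
\begin{equation}\label{gs}
 \sum_\bm\frac{w_\bm Q_\bm(\lambda;\alpha)}{(\kappa)_\bm}
 =\prod_{j=1}^r\frac{\Gamma(\sigma+\vt_j)\Gamma(\sigma-\vt_j)}{\Gamma(\sigma+\lambda_j)\Gamma(\sigma-\lambda_j)} .
\end{equation}
The series converges absolutely, and its terms are nonnegative for $\lambda\in i\R^r$.
\end{proposition}

\begin{proof}
Put $\eta=\sigma-\alpha$. By hypothesis, $\eta$ and $\kappa$ both exceed $\tau(r-1)$, so $(\eta)_\bn$ and $(\kappa)_\bn$ are positive. Nonnegativity of the terms is then clear from \eqref{tab}.

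Fix $\lambda\in i\R^r$. By Lemma~\ref{euler}, as power series in $s$,
\begin{equation}\label{mix}
 \Phi_\alpha(\lambda,s\one)=\sum_\bn\pi_s(\bn)\,\Theta_\bn,
\end{equation}
where
\[
 \pi_s(\bn)=(1-s)^{r\eta}s^{|\bn|}(\eta)_\bn w_\bn P_\bn(\one),\qquad
 \Theta_\bn=\frac{Q_\bn(\lambda;\sigma)}{Q_\bn(\vt;\sigma)} .
\]
For $0<s<1$, $\pi_s$ is a probability distribution by \eqref{binom}.

In a tableau of shape $\bn$, the entry in the box $\square=(i,j)$ is at most $r+1-i$. Hence $\ell_\square:=\ct(\square)+\vt^\sigma_{T(\square)}\ge\sigma+j-1$. In each of the first $n_r$ columns, equality holds and every entry occurs once. By \eqref{tab}, $\Theta_\bn$ is a convex combination of the products
\[
 \prod_{\square\in\bn}\frac{\ell_\square^2-\lambda_{T(\square)}^2}{\ell_\square^2-\vt_{T(\square)}^2}.
\]
Column $j$ contributes a factor $1+O(j^{-2})$. So $\Theta_\bn$ is bounded, and
\[
 \Theta_\bn=\prod_{k=1}^r\frac{(\sigma+\lambda_k)_{n_r}(\sigma-\lambda_k)_{n_r}}{(\sigma+\vt_k)_{n_r}(\sigma-\vt_k)_{n_r}}\;\Big(1+O\Big(\frac1{1+n_r}\Big)\Big).
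\]
This tends to the right-hand side of \eqref{gs} as $n_r\to\infty$, uniformly in the other parts of $\bn$.

Next fix $M$, and choose $\eta'$ with $\tau(r-1)<\eta'<\eta$. If $n_r\le M$, then
\[
 \frac{(\eta)_\bn}{(\eta')_\bn}\le C\prod_j(1+n_j)^{\eta-\eta'}\le C(1+|\bn|)^{(r-1)(\eta-\eta')}.
\]
By \eqref{binom}, $\sum_{|\bn|=k}(\eta')_\bn w_\bn P_\bn(\one)=(r\eta')_k/k!\le C(1+k)^{r\eta'-1}$. Therefore
\[
 \pi_s\{n_r\le M\}\le C(1-s)^{r\eta}\sum_ks^k(1+k)^{r\eta-(\eta-\eta')-1}=O\big((1-s)^{\eta-\eta'}\big).
\]
So \eqref{mix} converges for $s<1$ and tends to the right-hand side of \eqref{gs} as $s\uparrow1$. Monotone convergence gives \eqref{gs} on $i\R^r$.

Finally, $|Q_\bm(\lambda;\alpha)|\le Q_\bm(iR\one;\alpha)$ if all $|\lambda_j|\le R$. So the series converges absolutely and locally uniformly on $\C^r$, and \eqref{gs} extends by analyticity.
\end{proof}

We record two classical facts (cf.~\cite{FK,Y}) about the series
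\[
 {}_2F_1(A_1,A_2;\kappa;X)=\sum_\bn\frac{(A_1)_\bn(A_2)_\bn}{(\kappa)_\bn}\,w_\bn P_\bn(X).
\]

\begin{corollary}\label{hyp}
We have
\[
 {}_2F_1(A_1,A_2;\kappa;X)=\prod_j(1-X_j)^{\kappa-A_1-A_2}\,{}_2F_1(\kappa-A_1,\kappa-A_2;\kappa;X).
\]
For real parameters, ${}_2F_1(A_1,A_2;\kappa;\one)$ converges absolutely if $\kappa$ and $\kappa-A_1-A_2$ both exceed $\tau(r-1)$.
\end{corollary}

\begin{proof}
Write $A_1=\alpha-\theta$ and $A_2=\alpha+\theta+\tau(r-1)$. By \eqref{eval}, the series is $\Phi_\alpha(\vt^\theta,X)$. Apply Lemma~\ref{euler} and Proposition~\ref{gauss}.
\end{proof}

From now on the parameters are again those of $B_\R$.

\begin{definition}\label{def}
The \emph{Moyal components} and \emph{Pochhammer symbols} of $B_\R$ are
\[
 \rho^\bm H=w_\bm\,D_{Q_\bm(\cdot\,;\alpha)}\big(H|_{B_\R}\big),\qquad
 [\nu]_\bm=(\kappa)_\bm=\prod_{j=1}^r\Big(\frac{\epsilon\nu}2-\frac a2(j-1)\Big)_{m_j}.
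\]
We also put
\[
 S_N=\sum_{|\bm|\le N}\frac{w_\bm Q_\bm(\cdot\,;\alpha)}{(\kappa)_\bm},\qquad
 \rho_\nu^NH=\sum_{|\bm|\le N}\frac{\rho^\bm H}{[\nu]_\bm}=D_{S_N}\big(H|_{B_\R}\big).
\]
\end{definition}

Real derivatives of $H|_{B_\R}$ are restrictions of holomorphic derivatives of $H$. So $\rho^\bm$ is a $G_\R$-invariant holomorphic differential operator of order $2|\bm|$, independent of $\nu$. Let
\[
 k_N=c_\nu D_{S_N}h^\kappa .
\]
Under \eqref{range}, Proposition~\ref{gauss} and \eqref{beta} give
\begin{equation}\label{mono}
 0\le\widehat{k_N}=\beta_\nu S_N\uparrow1\qquad\text{on }i\R^r\text{ as }N\to\infty .
\end{equation}

\begin{proposition}\label{pasym}
Let $H\in\cO(B_\C)$, and let $\varphi\in C_c^\infty(B_\R)$ equal $1$ near a compact set $E$. Then for each $N$, uniformly on $E$,
\[
 \cB_\nu\big(\varphi\,\rho_\nu^NH\big)=H+O(\nu^{-N-1}),\qquad\nu\to\infty .
\]
\end{proposition}

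By \eqref{inv}, this is the expansion \eqref{asym}. The formal inverse of $\cB_\nu$ is unique, so our series and that of \cite{EU} agree as formal power series in $1/\nu$.

\begin{proof}
We claim that for $\lambda\in i\R^r$
\begin{equation}\label{tail}
 0\le1-\widehat{k_N}(\lambda)\le C_N\big((1+|\lambda|^2)/\kappa\big)^{N+1}.
\end{equation}
Put $\kappa_0=2\vt_1+1+|\lambda|^2$. If $\kappa\le\kappa_0$, the claim follows from \eqref{mono}. Let $\kappa>\kappa_0$. With $\kappa_0$ in place of $\kappa$ and $\sigma_0=\kappa_0-\vt_1$, the sum \eqref{gs} equals
\[
 \prod_{j=1}^r\prod_{k\ge0}\frac{(\sigma_0+k)^2+|\lambda_j|^2}{(\sigma_0+k)^2-\vt_j^2},
\]
which is bounded independently of $\lambda$. A partition with $|\bm|>N$ has at least $N+1$ boxes of content at most $N$, so $(\kappa_0)_\bm/(\kappa)_\bm\le((\kappa_0+N)/\kappa)^{N+1}$. Since $\beta_\nu\le1$, this proves \eqref{tail}.

Let $f=\varphi H|_{B_\R}$. By \eqref{four} and \eqref{tail}, $\cB_\nu D_{S_N}f=f*k_N=f+O(\nu^{-N-1})$ uniformly. The difference $D_{S_N}f-\varphi\rho_\nu^NH$ is bounded uniformly for large $\nu$ and vanishes on a fixed neighbourhood of $E$. Its Berezin transform is therefore exponentially small on $E$.
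\end{proof}

\section{Summation kernels and Moyal restrictions}\label{sker}

To pass from \eqref{mono} to arbitrary elements of $L^1_\nu$ we need bounds on the kernels $k_N$ themselves. They come from the following identity. Its case $\bn=(1^r)$ is Zhang's Bernstein--Sato formula. The first step of the proof also appears in his paper \cite{Z2}, where Jacobi polynomials times $h^\kappa$ are transformed into multivariate Wilson polynomials.

\begin{proposition}\label{bs}
Let $B_\R$ be of type $BC$, and put $\omega=\tau(r-1)+(b+c+1)/2$. For all real $\sigma$, with $\kappa=\sigma+\vt_1$ and $\kappa'=\sigma-\alpha+\omega$,
\[
 D_{Q_\bn(\cdot\,;\sigma)}h^\kappa=(\kappa)_\bn(\kappa')_\bn\,P_\bn(Y)\,h^\kappa .
\]
\end{proposition}

\begin{proof}
By \eqref{poly} we may assume $\sigma>\vt_1$. Put $\Psi(S)=h^{-\kappa}D_Sh^\kappa$. The radial part of $D_S$ depends only on $S$ and the root multiplicities, so it commutes with all signed permutations of the $t_j$. By \eqref{poly}, $\Psi(S)$ is thus a symmetric polynomial in $Y$ of degree at most $\deg S$. The map $\Psi$ is injective by \eqref{gamma}. Counting dimensions, it is a degree-preserving bijection from $\cR$ onto the symmetric polynomials in $Y$.

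Let the dots stand for terms of degree greater than $l$. We claim that for $S,S'\in\cR$
\begin{equation}\label{low}
 \Psi(S)=\sum_{|\bn|=l}A_\bn P_\bn+\cdots\quad\Longrightarrow\quad
 \Psi(S'S)=\sum_{|\bn|=l}S'(\bn+\vt^\sigma)A_\bn P_\bn+\cdots .
\end{equation}
Let $g_\theta\in G$ be the transvection $t\mapsto t+\theta\one$ of the flat. Let $L$ be the centralizer of these transvections, and $\overline N$ the unipotent group that they contract as $\theta\to+\infty$. The orbit $L\cdot0$ is a symmetric cone of rank $r$ and multiplicity $a$. Each point of $B_\R$ is uniquely of the form $\bar ny$ with $\bar n\in\overline N$ and $y\in L\cdot0$. If $t$ denotes the polar coordinates of $y$ in this cone, put
\[
 f_\bn(\bar ny)=e^{-2\kappa\sum t_j}P_\bn(e^{-2t_1},\dots,e^{-2t_r}).
\]
These functions are linearly independent. Since $g_\theta\bar ng_\theta^{-1}\to1$, the polar coordinates of $g_\theta\bar ny$ are $t+\theta\one+o(1)$. So, under the hypothesis of \eqref{low},
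\begin{equation}\label{lim}
 (e^{2\theta}/4)^{r\kappa+l}\,(D_Sh^\kappa)\circ g_\theta\longrightarrow\sum_{|\bn|=l}A_\bn f_\bn\qquad\text{locally uniformly.}
\end{equation}

Jack polynomials are multiples of the spherical polynomials of the cone \cite[Chapter~XI]{FK}. Hence $f_\bn$ is a multiple of the $(L\cap K)$-average of a conical function. That function equals $\exp(-2\sum(n_j+\kappa)t_j)$ on the flat, and it is invariant under the maximal unipotent subgroup with roots $t_i-t_j$, $-t_i-t_j$ $(i<j)$, $-t_j$, $-2t_j$. The half-sum of these roots is $-2\sum(\alpha+\tau(j-1))t_j$. The conical function is therefore a joint eigenfunction, with parameter
\[
 \lambda_j=-(n_j+\kappa)+\alpha+\tau(j-1)=-(n_j+\vt_j^\sigma).
\]
Consequently $D_{S'}f_\bn=S'(\bn+\vt^\sigma)f_\bn$. Now apply $D_{S'}$ to \eqref{lim} in the sense of distributions, and compare the result with \eqref{lim} for $S'S$ and its lowest degree. This gives \eqref{low}.

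Let $U_\bn=\Psi^{-1}(P_\bn)$, which has degree $|\bn|$. Let $|\bn'|\le|\bn|$ and $\bn'\ne\bn$. By \eqref{low} with $S=U_{\bn'}$, the coefficient of $P_{\bn'}$ in $\Psi(U_\bn U_{\bn'})$ is $U_\bn(\bn'+\vt^\sigma)$. By \eqref{low} with $S=U_\bn$, the same coefficient is zero. So $U_\bn$ is a multiple of $Q_\bn(\cdot\,;\sigma)$, and $\Psi(Q_\bn(\cdot\,;\sigma))=C_\bn P_\bn$ for some constant $C_\bn$.

To find $C_\bn$, integrate against $c_\nu h^\kappa d\mu_0$. The left-hand side gives $Q_\bn(\vt;\sigma)$. In the variables $Y$ the measure has the density \eqref{kadell} with $A=\sigma-\alpha$ and $B=\omega$. So the right-hand side gives $C_\bn P_\bn(\one)(\sigma-\alpha)_\bn/(\kappa')_\bn$. By \eqref{eval}, $C_\bn=(\kappa)_\bn(\kappa')_\bn$.
\end{proof}

The other two types are reduced to type $BC$ by partial Abel transforms. Let $\chi_R$ be the indicator function of the ball of radius $R$ about the origin. A tilde marks objects attached to a second domain $\wt B$.

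\begin{lemma}\label{abel}
There are a real bounded symmetric domain $\wt B$ of type $BC$, with the same $r$ and $a$ as $B_\R$, and a positivity-preserving linear map $\cA:\wt\cL\to\cL$ such that $\widehat{\cA f}=\widehat f$ and $\chi_R\le C_R\,\cA\wt\chi_{R+1}$. In particular, $\cA$ respects convolution.
\end{lemma}

\begin{proof}
For type $BC$ take $\wt B=B_\R$ and the identity map. In the other cases we use Harish-Chandra's formula: $\widehat f(\lambda)$ is the integral of $f$ against the function that is invariant under the positive maximal unipotent subgroup and equals $\exp(2\sum(\vt_j-\lambda_j)t_j)$ on the flat. The invariant measures are normalized as indicated below.

For type $A$, the Cayley transform identifies $B_\R$ with the cone $\Omega$ of a Euclidean Jordan algebra $V$ of dimension $d$. Take for $\wt B$ the tube $V+i\Omega$, and put
\[
 \cA f(v)=\det(v)^{-d/2r}\int_Vf(\xi+iv)\,d\xi .
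\]
This function is invariant under the automorphisms of $V$. Since $\wt\vt_j=\vt_j+d/2r$, the function in Harish-Chandra's formula for $\wt B$ is $\det(v)^{d/2r}$ times the one for $\Omega$. The invariant measures are $\det(v)^{-2d/r}d\xi\,dv$ and $\det(v)^{-d/r}dv$. So $\widehat{\cA f}=\widehat f$.

For type $D_2$, $B_\R$ is the product $\cH^{a+1}\times\cH^{a'+1}$ of real hyperbolic spaces. Take $\wt B=\cH^{a+1}\times\cH^{a+1}$. Use half-space coordinates $(\xi,\xi',v)\in\R^{a-a'}\times\R^{a'}\times\R_+$ on its second factor, and put
\[
 \cA f=v^{(a'-a)/2}\int f\,d\xi .
\]
The hyperbolic cosine of the distance from $(\xi,\xi',v)$ to $(0,0,1)$ is its value at $\xi=0$ plus $|\xi|^2/2v$. Substituting $\xi\mapsto\sqrt v\,\xi$ shows that $\cA f$ is $K$-invariant. The functions in Harish-Chandra's formula differ by the factor $v^{(a-a')/2}$, and the measures on the second factors are $v^{-a-1}d\xi\,d\xi'dv$ and $v^{-a'-1}d\xi'dv$. So again $\widehat{\cA f}=\widehat f$.

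Applying these identities to $|f|$ at $\lambda=0$ shows that $\cA$ maps $\wt\cL$ into $\cL$. In both cases $B_\R$ is embedded isometrically as $\{\xi=0\}$, which gives the bound for $\chi_R$. The last assertion follows from the injectivity of the transform.
\end{proof}

Fix $\nu$ satisfying \eqref{range}. Constants may now depend on $\nu$. Put
\[
 \eta=\sigma-\alpha>\tau(r-1),\qquad \delta=\eta+\wt\omega,
\]
and define on $\wt B$, for $0<\varepsilon\le1$,
\[
 \cE_\varepsilon=\varepsilon^{r\eta}\prod_{j=1}^r(\varepsilon+\tanh^2t_j)^{-\delta}.
\]

\begin{lemma}\label{avg}
For each $R$, the integral of $\cE_\varepsilon$ over a ball of radius $R$ in $\wt B$ is bounded independently of $\varepsilon$ and of the centre.
\end{lemma}

\begin{proof}
Let $x$ be the centre, $J$ the integral, and $\Sigma_l$ the set of points within distance $l$ of the orbit $\wt Kx$. Since $\cE_\varepsilon$ is $\wt K$-invariant, $J$ is at most its integral over the ball of radius $R+1$ about any point of $\Sigma_1$. Integrating over that point gives
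\[
 \wt\mu_0(\Sigma_1)\,J\le C\int_{\Sigma_{R+2}}\cE_\varepsilon\,d\wt\mu_0 .
\]

Use signed permutations to arrange $t_1\ge\dots\ge t_r\ge0$, and let $t^0$ be the coordinates of $x$. On $\Sigma_l$ we have $|t-t^0|\le l$. The polar density of $\wt\mu_0$ is the product of the hyperbolic sines of the positive roots, counted with multiplicity. Hence $\wt\mu_0(\Sigma_1)\ge C^{-1}\exp(4\sum\wt\vt_jt_j^0)$. Since $\sinh s\le e^s\min(s,1)$ and $t_i\pm t_j\le2t_i$ for $i<j$, the density is at most
\[
 C\exp\Big(4\sum_j\wt\vt_jt_j\Big)\prod_j\min(t_j,1)^{2\omega_j-1},\qquad \omega_j=\wt\omega+\tau(r+1-2j).
\]
We have $0<\omega_j<\delta$, because $\wt\omega$ and $\eta$ both exceed $\tau(r-1)$. The integral of $(\varepsilon+\tanh^2t_j)^{-\delta}\min(t_j,1)^{2\omega_j-1}$ over an interval of bounded length is therefore $O(\varepsilon^{\omega_j-\delta})$. Thus $J\le C\varepsilon^{r\eta+\sum(\omega_j-\delta)}=C$.
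\end{proof}

\begin{proposition}\label{key}
For every $R$ there is a constant $C_R$ such that, for all $N$,
\begin{equation}\label{K}
 |k_N|*\chi_R\le C_R\,h^\kappa\qquad\text{on }B_\R .
\end{equation}
\end{proposition}

\begin{proof}
On $\wt B$ keep the same $\sigma$, and put
\[
 \wt\kappa=\sigma+\wt\vt_1,\qquad \wt\kappa'=\sigma-\wt\alpha+\wt\omega,\qquad \wt k_N=\wt D_{S_N}\wt h^{\wt\kappa}.
\]
Here $S_N$ is still formed with the parameters $\alpha,\kappa$ of $B_\R$. By \eqref{gamma}, the functions $\cA\wt h^{\wt\kappa}$ and $\cA\wt k_N$ are the same positive multiple of $c_\nu h^\kappa$ and of $k_N$, respectively. By Lemma~\ref{abel},
\[
 |k_N|*\chi_R\le C\,\cA|\wt k_N|*\cA\wt\chi_{R+1}=C\,\cA\big(|\wt k_N|*\wt\chi_{R+1}\big).
\]
It therefore suffices to prove $|\wt k_N|*\wt\chi_R\le C_R\wt h^{\wt\kappa}$ for all $R$.

Put $S_{-1}=0$. The generating series $\sum_Ns^N(S_N-S_{N-1})$ is $\Phi_\alpha(\lambda,s\one)$. Apply \eqref{eul}, then Proposition~\ref{bs} on $\wt B$, and then Corollary~\ref{hyp}, noting that $\wt\kappa+\wt\kappa'-\kappa=\delta$. This gives
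\begin{align*}
 (1-s)\sum_Ns^N\,\wt k_N&=\wt h^{\wt\kappa}\,(1-s)^{r\eta}\,{}_2F_1(\wt\kappa,\wt\kappa';\kappa;sY)\\
 &=\wt h^{\wt\kappa}\,E(s)\,{}_2F_1(\kappa-\wt\kappa,\kappa-\wt\kappa';\kappa;sY),
\end{align*}
where $E(s)=(1-s)^{r\eta}\prod_j(1-sY_j)^{-\delta}$.

We have $\kappa,\delta>\tau(r-1)$ and $0\le P_\bn(Y)\le P_\bn(\one)$. By Corollary~\ref{hyp}, the coefficient of $s^l$ in the last hypergeometric factor is bounded, uniformly in $Y$, by a number $M_l$ with $\sum M_l<\infty$. If $E_n$ denotes the coefficient of $s^n$ in $E(s)/(1-s)$, then
\begin{equation}\label{wiener}
 |\wt k_N|\le\wt h^{\wt\kappa}\sum_{l=0}^NM_l\,|E_{N-l}| .
\end{equation}

We estimate $E_n$ with the contour of singularity analysis \cite{FO}. Put $s=1-\zeta$ and $y_j=1-Y_j=\tanh^2t_j$. Then $E=\zeta^{r\eta}\prod(y_j+\zeta Y_j)^{-\delta}$ is holomorphic for $\zeta\notin(-\infty,0]$. For $n>r\eta+2$, we may take Cauchy's integral for $E_n$ over the boundary $\Gamma_n$ of the region $\{|\zeta|>1/n,\ |\arg\zeta|<3\pi/4\}$. On $\Gamma_n$,
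\[
 |y_j+\zeta Y_j|\ge C^{-1}(y_j+|\zeta|Y_j)\ge C^{-1}\max(y_j,1/n).
\]
On the arc, $|1-\zeta|^{-n-1}\le8$. On the rays, $|1-\zeta|\ge1+|\zeta|/\sqrt2$. Hence
\[
 |E_n|\le C\prod_j\Big(y_j+\frac1n\Big)^{-\delta}\int_{\Gamma_n}\frac{|\zeta|^{r\eta-1}\,|d\zeta|}{|1-\zeta|^{n+1}}
 \le Cn^{-r\eta}\prod_j\Big(y_j+\frac1n\Big)^{-\delta}\le C\,\cE_{1/(n+1)} .
\]
The final bound also holds for the finitely many remaining $n$, since each $E_n$ is a polynomial in $Y$.

The function $\wt h^{\wt\kappa}$ varies by a bounded factor on any ball of radius $R$. So \eqref{wiener} and Lemma~\ref{avg} give $|\wt k_N|*\wt\chi_R\le C_R\wt h^{\wt\kappa}\sum M_l$.
\end{proof}

We can now sum the series. Write $u^*(x)=\sup\{|u(y)|:\dist(x,y)\le1\}$.

\begin{theorem}\label{main}
Let $B_\R$ be an irreducible real bounded symmetric domain, let $\nu>p-2/\epsilon$, and let $H\in\cO(B_\C)$. Let $\rho^\bm$, $[\nu]_\bm$ and the partial sums $\rho_\nu^NH$ be as in Definition~\ref{def}.
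\begin{itemize}
\item[\rm(a)] If $u=\rho_\nu H$ exists, then
\[
 \rho_\nu H=\lim_{N\to\infty}\sum_{|\bm|\le N}\frac{\rho^\bm H}{[\nu]_\bm}\qquad\text{in }L^1_{\rm loc}(B_\R).
\]
The convergence is locally uniform if $u$ is continuous and $u^*\in L^1_\nu$, in particular if $u$ is continuous and bounded.
\item[\rm(b)] Let $1\le q<\infty$. The partial sums converge in $L^q$ if and only if $\rho_\nu H$ exists and belongs to $L^q$.
\item[\rm(c)] Let $1<q\le\infty$. The partial sums are bounded in $L^q$ if and only if $\rho_\nu H$ exists and belongs to $L^q$.
\end{itemize}
\end{theorem}

\begin{proof}
We first study $u*k_N$ for general $u$. Integrating \eqref{K} gives $\sup_N\|k_N\|_1<\infty$. If $u\in C_c^\infty(B_\R)$, then $u*k_N\to u$ uniformly, by \eqref{four} and \eqref{mono}. Also $|u|\le C\chi_R$ for some $R$, so $|u*k_N|\le Ch^\kappa$ by \eqref{K}. Hence the convergence also holds in every $L^q$. By density, $u*k_N\to u$ in $L^q$ for all $u\in L^q$, $1\le q<\infty$.

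For $u\in L^1_\nu$, \eqref{K} gives
\[
 \int|u*k_N|\,\chi_R\,d\mu_0\le\big(|u|*|k_N|*\chi_R\big)(0)\le C_R\|u\|_{L^1_\nu}.
\]
Since $C_c^\infty$ is dense in $L^1_\nu$, it follows that
\begin{equation}\label{approx}
 u*k_N\to u\quad\text{in }L^1_{\rm loc}\qquad\text{for every }u\in L^1_\nu .
\end{equation}
Similarly, $|u|\le Cu^**\chi_1$, so $|u*k_N|\le Cu^**h^\kappa$. By \eqref{rule}, this is at most $C\|u^*\|_{L^1_\nu}$ on each compact set. A continuous $u$ with $u^*\in L^1_\nu$ can be approximated in the norm $\|u^*\|_{L^1_\nu}$ by elements of $C_c^\infty$, by cutting off and mollifying. For such $u$ the convergence is therefore locally uniform.

Suppose that $\rho_\nu H=u$. The function $h_\C(x,y)^{-\nu}$ is smooth on $B_\R\times\overline{B_\R}$, so we may differentiate under the integral sign in \eqref{inv}. We get
\[
 \rho_\nu^NH=D_{S_N}\cB_\nu u=u*k_N .
\]
This proves (a) and the ``if'' parts of (b) and (c).

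Conversely, suppose that the partial sums converge in $L^q$, or that they are bounded in $L^q$ and $q>1$. Let $u\in L^q$ be their limit, or the weak-$*$ limit of a subsequence. Put $f=H|_{B_\R}=\rho_\nu^0H$. Since $h^\kappa\in L^1\cap L^\infty$, we have $f,u\in L^q\subset L^1_\nu$.

For $K$-invariant $\varphi\in C_c^\infty$ we have $(D_{S_N}f)*\varphi=f*D_{S_N}\varphi$ and $c_\nu(D_{S_N}\varphi)*h^\kappa=k_N*\varphi$. Integrable $K$-invariant kernels commute, so $(\cB_\nu D_{S_N}f)*\varphi=f*k_N*\varphi$. Letting $\varphi$ run through an approximate identity gives
\[
 \cB_\nu(\rho_\nu^NH)=f*k_N .
\]
Along the subsequence, the left-hand side tends pointwise to $\cB_\nu u$. The right-hand side tends to $f$ in $L^1_{\rm loc}$ by \eqref{approx}. Thus $\cB_\nu u=f$, and $\rho_\nu H=u$ by \eqref{inv}.
\end{proof}

\begin{remark}
The range of $\nu$ cannot be enlarged, since outside it the kernel $h^\kappa$ is not integrable. The existence hypothesis in (a) cannot simply be omitted, see Example~\ref{exint}. We have not proved convergence almost everywhere.

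No series of differential operators can give an equality like \eqref{exact} for all smooth $F$ on $B_\C$. Indeed, let $\nu>2p-2$, and let $\mu_\nu$ be the probability measure defining the weighted Bergman space of $B_\C$. Take
\[
 F(z)=g\big(h_\C(z,z)/|h_\C(z,z^\#)|\big),\qquad g\in C_c^\infty(0,1).
\]
This function is $G_\R$-invariant \cite[Section~3]{EU} and vanishes near $B_\R$. By invariance, $\rho_\nu F$ is the constant $\int FI_\nu\,d\mu_\nu$. This constant is nonzero for some $g$, because $\int I_\nu\,d\mu_\nu=1$.
\end{remark}

\section{Convergent expansion: the complex case}\label{scx}

Let $B_\R$ be a Hermitian domain $B$. Then $\epsilon=2$, the range \eqref{range} is $\nu>p-1$, and $[\nu]_\bm=(\nu)_\bm$ is the symbol of \cite{AO,E}. By a theorem of Sahi and Zhang \cite{SZ}, the operators $\rho^\bm$ are in this case constant multiples of the Shimura operators of $B$.

Let $K_w$ be the reproducing kernel of the weighted Bergman space $H^2_\nu(B)$. For a bounded operator $T$ on this space, the function
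\[
 H_T(z,\bar w)=(TK_w|K_z)/(K_w|K_z)
\]
is holomorphic on $B\times\overline B$. Its restriction to the diagonal is the Berezin symbol of $T$, which determines $T$. The Toeplitz operator $T_u$ has Berezin symbol $\cB_\nu u$. So Theorem~\ref{main} has the following consequence.

\begin{corollary}
Let $\nu>p-1$ and $1<q\le\infty$. A bounded operator $T$ on $H^2_\nu(B)$ is a Toeplitz operator with symbol in $L^q(B,\mu_0)$ if and only if the sums $\sum_{|\bm|\le N}\rho^\bm H_T/(\nu)_\bm$ are bounded in $L^q$. In that case they converge to the symbol in $L^1_{\rm loc}$, and in $L^q$ if $q<\infty$.
\end{corollary}

For bounded holomorphic $f,g$ and $T=T_fT_{\bar g}$ we have $H_T=f\otimes\bar g$. Thus, whenever $T_fT_{\bar g}$ is a Toeplitz operator with bounded symbol, the star product series of $f$ and $\bar g$ converges to that symbol.

\section{Examples}\label{sex}

Let $\Delta$ be the Laplace--Beltrami operator, with eigenvalue $4\sum(\lambda_j^2-\vt_j^2)$. In every rank, $\rho^{(0)}$ is the restriction to $B_\R$, and $\rho^{(1)}=-\Delta/4$.

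\begin{example}
For $r=1$, formula \eqref{tab} gives
\[
 \rho^{(m)}=\frac1{m!}\prod_{k=0}^{m-1}\Big(k(k+2\alpha)-\frac\Delta4\Big),\qquad [\nu]_m=(\kappa)_m .
\]
For the unit ball of $\R^n$ we have $2\alpha=(n-1)/2$ and $\kappa=\nu/2$. For the unit balls of $\C^n$, $\mathbb H^n$ and the Cayley plane we have $\kappa=\nu$, and $2\alpha=n$, $2n+1$ and $11$, respectively. This is a unified explicit expansion in rank one.

Put $X=-\sinh^2t$, and let $MH$ be the mean of $H$ over the sphere of radius $t$ about $0$ in $B_\R$. Then
\begin{equation}\label{mean}
 \rho^{(m)}H(0)=(d/2)_m\cdot\big(\text{coefficient of $X^m$ in }MH\big).
\end{equation}
Indeed, this holds for the functions with $MH={}_2F_1(\alpha+\lambda,\alpha-\lambda;d/2;X)$, namely the spherical functions, and their jets span all radial jets.
\end{example}

\begin{example}
For the disc, \eqref{mean} gives
\[
 \rho^{(2)}(f\otimes\bar g)(0)=-2f'(0)\overline{g'(0)}+\tfrac12f''(0)\overline{g''(0)} .
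\]
This agrees with \cite[Example~5.4]{EU} for the retraction onto the second factor.

Take $H(z,\bar w)=z\bar w$, whose restriction is $1-h$. Proposition~\ref{bs} with $\sigma=\alpha=\frac12$ gives $\rho^{(m)}H=-m!\,h^{m+1}$ for $m\ge1$. For $\nu=2$ the series is therefore
\[
 1-h-\sum_{m\ge1}\frac{h^{m+1}}{m+1}=1+\log|z|^2,
\]
as stated in the Introduction. So the convergence in Theorem~\ref{main}(a) need not hold at every point, even for polynomial $H$.
\end{example}

\begin{example}\label{exint}
Let $B_\R=(-1,1)$ and $H(z)=1/(1+z^2)$. Every function $\cT_\R u$ extends holomorphically to the upper half-plane, whereas $HI_\nu$ has a pole at $i$. So $\rho_\nu H$ does not exist for any $\nu$. Here $MH=(1-X)/(1-2X)$, and by \eqref{mean}
\[
 \frac{\rho^{(m)}H(0)}{[\nu]_m}=\frac{2^{m-1}(1/2)_m}{(\nu/2)_m},\qquad m\ge1 .
\]
The series diverges at the origin for every $\nu$, although it is an asymptotic expansion by Proposition~\ref{pasym}.
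\end{example}

\end{document}
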